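\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22cm,width=16.5cm,hmarginratio={1:1}]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introproposition}{Proposition}
\newtheorem{introconjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\vac}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bq}{\mathbf q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
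\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\hR}{\widehat{\mathcal R}}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Polynomiality of hierarchies with non-flat unit]{Vacuum vectors and the polynomiality of integrable hierarchies with non-flat unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Qu and Zhang attached an integrable hierarchy, the topological deformation of the Principal Hierarchy, to every semisimple generalized Frobenius manifold with non-flat unit. It is defined by a change of variables that has poles in the jet coordinates. Liu, Qu, Wang and Zhang conjectured that it is nevertheless polynomial. We prove this for the flows, the tau structure and both Poisson brackets.

The proof uses the vacuum vector and the ancestor Virasoro constraints of Guo and Zhang. We show that the loop equation defining the deformation is a restriction of these constraints, so that Givental's formula solves it. The polynomiality of the second bracket is then derived from the single constraint $L_1$.

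As applications, we show that all central invariants equal $1/24$, and that descendent potentials of semisimple homogeneous CohFTs with vacuum extend to tau functions of these hierarchies.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the Witten--Kontsevich theorem, the intersection numbers of $\psi$-classes are governed by the KdV hierarchy. Dubrovin--Zhang~\cite{DZ01} attached an analogous hierarchy to every semisimple Frobenius manifold. They start from a dispersionless bihamiltonian system, the Principal Hierarchy, and change its dependent variables so that its Virasoro symmetries act linearly on the tau function. This requirement is called the \emph{loop equation}, and the resulting system is the \emph{topological deformation}. The change of variables is only rational in the jet coordinates. The basic question is whether the poles cancel in the equations and in the two Poisson brackets.

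For the equations and the first bracket, the cancellation was proved by Buryak--Posthuma--Shadrin~\cite{BPS12a,BPS12b}. For the second bracket, after partial results of Hern\'andez Iglesias--Shadrin~\cite{HS21}, it was proved by Liu--Wang--Zhang~\cite{LWZ21} by means of variational bihamiltonian cohomology. Buryak--Rossi~\cite{BR24} then identified this bracket with the operator proposed in~\cite{BRS21}, using the DR/DZ equivalence~\cite{BLS24}. All these theorems assume that the unit is flat. See~\cite{CMS26,LZZ26} for recent extensions in other directions.

The unit is not flat for the Frobenius structures underlying the Volterra, $q$-deformed KdV and Ablowitz--Ladik hierarchies. For such \emph{generalized Frobenius manifolds}, Liu--Qu--Zhang~\cite{LQZ22} constructed the Principal Hierarchy and the loop equation. Liu--Qu--Wang--Zhang~\cite{LQWZ24} proved that the loop equation has a unique solution in the semisimple case, and conjectured that the deformation is polynomial. The deformation has been identified with a known hierarchy for one manifold of dimension one~\cite{LQWZ24} and one of dimension two~\cite{LWZ24}.

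Guo--Zhang~\cite{GZ25} studied non-flat units from the side of cohomological field theory (CohFT). Following Teleman~\cite{Tel12}, they replace the unit by a \emph{vacuum vector}. They then write Virasoro constraints directly for the ancestor potential, where no calibration is needed. We bring these two ideas to the problem above, with the following outcome:
\begin{enumerate}
\item \textbf{The loop equation.} The vacuum vector identifies the jet space with a subspace of the ancestor phase space. On this subspace the ancestor Virasoro constraints become the loop equation.
\item \textbf{The polynomiality conjecture.} We prove it for every semisimple generalized Frobenius manifold, including the statement for the second bracket.
\end{enumerate}

\subsection{The loop equation}
We need a few notations, which are explained in \S\ref{sec:hierarchy} and \S\ref{sec:ancestor}.
\begin{itemize}
\item $M$ is a semisimple generalized Frobenius manifold with metric $\eta$, product $*$, unit $\one$ and Euler field $E$. We write $H$ for the space of flat vector fields, $\{\phi_a\}$ and $\{\phi^a\}$ for dual bases of $H$, and $\tau$ for the flat coordinate. Repeated indices $a$ are summed.
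\item The vacuum vector is $\vac(z)=\sum_{k\ge0}\vac_kz^k$, where $\vac_k=\pd_\one^k\one$.
\item $\bar\cF_g(\tau,\bq)$ is the genus-$g$ ancestor potential of the CohFT with vacuum given by the Givental--Teleman formula, in the shifted variable $\bq=\mathbf s-z\vac(z)$.
\end{itemize}
Define functions $Y_k$ of the jets of a loop $\tau(x)$ by
\begin{equation}\label{eq:Y}
Y_0=0,\qquad \tau_x*Y_{k+1}=\pd_xY_k-\vac_k,
\end{equation}
and put $Y=\sum_kY_kz^k$.

\begin{introtheorem}[= Theorem~\ref{thm:loop}]\label{thm:A}
Up to additive constants, the solution of the loop equation of $M$ is $F_g=\bar\cF_g(\tau,Y)$, $g\ge1$.
\end{introtheorem}

\subsection{The polynomiality conjecture}
The Principal Hierarchy consists of commuting flows $\pd_I$, among them $\pd_x$ and the primary flows $\pd_a$. It has two-point functions $\theta_{IJ}(\tau)$ and compatible Poisson operators $P_1,P_2$. Put $F=\sum_{g\ge1}\hbar^{2g}F_g$. The topological deformation is the same hierarchy written in the variable
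\begin{equation}\label{eq:w}
w=\tau+(\pd_x\pd_aF)\,\phi^a .
\end{equation}
Its two-point functions are $\Theta_{IJ}=\theta_{IJ}+\pd_I\pd_JF$, and its Poisson operators $K_1,K_2$ are the transforms of $P_1,P_2$. A \emph{differential polynomial} in $w$ is a series in $\hbar^2$ whose coefficients are holomorphic in $w$ and polynomial in $w_x,w_{xx},\dots$.

\begin{introconjecture}[{\cite[\S5]{LQWZ24}}]\label{conj}
The topological deformation of the Principal Hierarchy of a semisimple generalized Frobenius manifold is polynomial.
\end{introconjecture}

Our main result establishes polynomiality for each of the structures involved.

\begin{introtheorem}[= Theorems~\ref{thm:flows}, \ref{thm:first} and \ref{thm:second}]\label{thm:B}
Conjecture~\ref{conj} holds. More precisely, the following are differential polynomials in $w$:

(1). all two-point functions $\Theta_{IJ}$, and hence all flows $\pd_Iw$ and Hamiltonian densities;

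(2). the coefficients of $K_1$;

(3). the coefficients of $K_2$.
\end{introtheorem}

For (1) and (2), we re-expand the ancestor potential at a point where it describes a CohFT with flat unit, apply~\cite{BPS12a}, and change the spatial variable back. The auxiliary CohFT need not be homogeneous, so this says nothing about $K_2$. We obtain (3) from the constraint $L_1$. When $\one$ is flat, this gives a new proof of the polynomiality theorem of~\cite{LWZ21} that uses no bihamiltonian cohomology.

\begin{remark}
The closest earlier results concern changes of the spatial variable. Liu--Qu--Zhang~\cite{LQZ24} showed that such a change relates the topological deformations of Legendre-equivalent manifolds. Liu--Wang--Zhang~\cite{LWZ23} showed that it takes a bihamiltonian hierarchy to a bihamiltonian one. These results suggest a reduction of Conjecture~\ref{conj} to~\cite{LWZ21} by a homogeneous Legendre transformation. We borrow the idea of changing the spatial variable, but use none of these three results.

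Two further ideas are classical. A Poisson operator can be seen as a map from gradients of conservation laws to symmetries, independently of the choice of spatial variable~\cite{KKVV09}. A master symmetry carries one Poisson structure to the next~\cite{ZM91}.
\end{remark}

\subsection{Applications}
The first application characterizes the deformation without reference to the loop equation.

\begin{introproposition}[= Proposition~\ref{prop:central}]
All central invariants of $(K_1,K_2)$ equal $1/24$. This property determines the pair up to a Miura transformation.
\end{introproposition}

The second is a Witten--Kontsevich type statement for the potentials of~\cite{GZ25}.

\begin{introproposition}[= Proposition~\ref{prop:descendent}]
The total descendent potential of a calibrated homogeneous CohFT with vacuum, convergent in genus $0$ and with distinct canonical coordinates, extends to a tau function of a polynomial bihamiltonian hierarchy.
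\end{introproposition}

\subsection{Plan of the paper}
In \S\ref{sec:hierarchy} we describe the Principal Hierarchy and the loop equation in terms of the vacuum vector. Theorem~\ref{thm:A} is proved in \S\ref{sec:ancestor} and Theorem~\ref{thm:B} in \S\ref{sec:poly}. The applications occupy \S\ref{sec:central} and \S\ref{sec:descendent}. A genus-$0$ computation is left to Appendix~\ref{app}.

\section{Principal Hierarchy with non-flat unit}\label{sec:hierarchy}
This section recalls the construction of~\cite{LQZ22} in the notation of~\cite{GZ25}. We first index the flows by solutions of the quantum differential equation. We then introduce the coordinates $Y$ on the jet space and use them to write the loop equation.

\subsection{Generalized Frobenius manifolds and flat series}
A generalized Frobenius manifold of dimension $N$ and charge $\delta$ satisfies all the axioms of a Frobenius manifold except the flatness of $\one$. We identify tangent and cotangent spaces with $H$, and $\xi$ always denotes an element of $H$. The operator $\mu(\xi)=(1-\frac\delta2)\xi-\pd_\xi E$ is constant and skew-adjoint. As in~\cite{LQZ22,GZ25}, it is assumed to be diagonalizable. The operator $\E=E*$ satisfies
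\begin{equation}\label{eq:dE}
\pd_\xi\E=\xi*{}+[\xi*,\mu].
\end{equation}
We work on a small ball $U\subset M$ on which the eigenvalues $u_1,\dots,u_N$ of $\E$ are distinct. They are canonical coordinates. Polynomiality amounts to the vanishing of certain holomorphic functions, so we may shrink $U$ freely.

The connection $\nabla_\xi=\pd_\xi-z^{-1}\xi*$ is flat. The ancestor Virasoro operators of~\cite{GZ25} are built from
\[
D=\E+(\mu+\tfrac32)z+z^2\pd_z .
\]
We have $[\nabla_\xi,D]=0$ by~\eqref{eq:dE}, and $[z^{-1},D]=1$.

\begin{definition}
A \emph{flat series} is a two-sided series $X=\sum_{k\in\mathbb Z}X_kz^k$ of holomorphic vector fields on $U$ with $\nabla_\xi X=0$, that is,
\begin{equation}\label{eq:flat}
\pd_\xi X_k=\xi*X_{k+1},\qquad k\in\mathbb Z .
\end{equation}
The space $\cX$ of flat series is stable under $z^{\pm1}$ and $D$. We write $X_+$ or $[X]_+$ for the part with $k\geq0$.
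\end{definition}

Note that $\nabla_\xi X_+=-z^{-1}\xi*X_0$. There are two basic families of flat series.

First, let $S=\mathrm{Id}+S_1z^{-1}+\cdots$ be an $S$-matrix, that is, $\nabla_\xi S=0$ and $S^*(-z)S(z)=\mathrm{Id}$. Then $X_{a,k}=S\phi_az^k$ is flat for $k\ge0$. Its leading term is $\phi_az^k$, so:
\begin{itemize}
\item[$(\star)$] for each $n$, the vectors $(X_0,\dots,X_n)$ with $X=X_{a,k}$, $0\le k\le n$, form an $\cO(U)$-basis of $\cO(U)\otimes H^{n+1}$.
\end{itemize}

Second, the vacuum vector satisfies~\eqref{eq:flat} for $k\ge0$. Indeed, if $\xi*\pd_{\xi'}V$ is symmetric in $\xi,\xi'$, then $\pd_\xi V=\xi*\pd_\one V$, and $\pd_\one V$ has the same symmetry. The unit has it, as one sees by differentiating $\xi*\one=\xi$. By integration we extend $\vac$ to a flat series
\[
\bx=\vac-\nu,\qquad \nu=-\tau z^{-1}+O(z^{-2}).
\]
Here $\nu$ is a $\nu$-vector in the sense of~\cite[\S2.1]{GZ25}. We put $X_{0,k}=z^k\bx$ for $k\in\mathbb Z$.

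\subsection{Flows and ancestor coordinates}
Write $\tau^{(j)}=\pd_x^j\tau$, and let
\[
\cP=\cO(U)[\tau^{(1)},\tau^{(2)},\dots],\qquad \cR=\cP[\det(\tau_x*)^{-1}],
\]
graded by $\deg\tau^{(j)}=j$. A flat series $X$ defines a derivation $\pd_X$ of $\cR$ by
\[
\pd_X\tau=X_0*\tau_x=\pd_xX_{-1},\qquad [\pd_X,\pd_x]=0 .
\]
These derivations commute, since $\pd_{X'}\pd_X\tau=\pd_x(X_0*X'_0*\tau_x)$. We have $\pd_\bx=\pd_x$, and we write $\pd_a$ for the flow of $S\phi_a$. The \emph{Principal Hierarchy} consists of the flows $\pd_I=\pd_{X_I}$, where $I=(a,k)$ with $k\geq0$, or $I=(0,k)$ with $k\in\mathbb Z$.

The two-point function $\theta_{X,X'}$ is a primitive of the closed form $\eta(X_0*X'_0,\cdot)$. The expression $\pd_{X''}\theta_{X,X'}$ is symmetric in all three arguments. The constants of integration do not affect polynomiality, but we always take $\theta_{X,a}=\eta(X_{-1},\phi_a)$ when the second argument is $S\phi_a$.

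The two Poisson operators of the hierarchy are
\[
P_1=\pd_x,\qquad P_2=\E\pd_x+(\tau_x*)\circ(\tfrac12+\mu).
\]
The density $\theta_{\bx,X}$ has gradient $X_0$, and~\eqref{eq:flat} gives
\begin{equation}\label{eq:rec0}
P_1X_0=\pd_{z^{-1}X}\tau,\qquad P_2X_0=\pd_{Dz^{-1}X}\tau .
\end{equation}

For a derivation $\pd$ of $\cR$, obeying the chain rule on $\cO(U)$, put $\nabla_\pd=\pd-z^{-1}(\pd\tau)*$. These operators commute with $D$ and satisfy $[\nabla_\pd,\nabla_{\pd'}]=\nabla_{[\pd,\pd']}$. We abbreviate $\nabla_{\pd_X}$ to $\nabla_X$. Definition~\eqref{eq:Y} says that $Y_0=0$ and $\nabla_\bx Y=\vac$.

\begin{lemma}\label{lem:Y}
(1). The map $\pd\mapsto\nabla_\pd Y$ is an $\cR$-linear bijection from the derivations of $\cR$ to $(\cR\otimes H)[[z]]$. We denote its inverse by $V\mapsto\pd_V$.

(2). For $X\in\cX$ we have $\pd_X=\pd_{X_+}$.

(3). For $m\ge-1$, let $V_m=D^{m+1}z^{-1}Y$ and $\Delta_m=-\pd_{V_m}$. Then
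\begin{equation}\label{eq:Delta}
\Delta_m\tau=E^{m+1},\qquad [\Delta_m,\pd_X]=\pd_{[D^{m+1}z^{-1}X_+]_+}\quad(X\in\cX).
\end{equation}
\end{lemma}
\begin{proof}
We have $Y_1=-\tau_x^{-1}$. For $k\ge2$, $Y_k$ equals $\tau_x^{-k-1}*\tau^{(k)}$ plus a function of lower jets. So $\tau,Y_1,Y_2,\dots$ are coordinates on the jet space. The coefficients of $\nabla_\pd Y$ are $-\pd\tau*Y_1$ and $\pd Y_k-\pd\tau*Y_{k+1}$, $k\geq1$. This proves (1).

For (2), let $W=\nabla_XY-X_+$. Then $W_0=-X_0*\tau_x*Y_1-X_0=0$, and
\[
\nabla_\bx W=\nabla_X\vac-\nabla_\bx X_+=-z^{-1}\pd_X\tau+z^{-1}\tau_x*X_0=0 .
\]
Thus $\tau_x*W_{k+1}=\pd_xW_k$, and $W=0$ by induction.

For (3), the constant term of $V_m$ is $\E^{m+1}Y_1$, which gives the first formula. Next,
\[
\nabla_{[\pd_X,\pd_{V_m}]}Y=\nabla_XV_m-\nabla_{\pd_{V_m}}X_+ .
\]
The first term on the right is $D^{m+1}z^{-1}X_+$ by (2), and the second is a multiple of $z^{-1}$. Taking nonnegative parts gives the second formula.
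\end{proof}

\subsection{Virasoro symmetries and the loop equation}
The tau cover of the Principal Hierarchy has times $t^I$, with $t^{0,0}=x$, and extra unknowns $f,f_I$ with $\pd_If=f_I$ and $\pd_If_J=\theta_{IJ}$. For a homogeneous choice of the integration constants in $S$, $\nu$ and $\theta_{IJ}$, Liu--Qu--Zhang~\cite{LQZ22} construct Virasoro operators
\[
L_m=\sum_{I,J}\big(\hbar^2\alpha_m^{IJ}\pd_I\pd_J+\beta^J_{m,I}t^I\pd_J+\hbar^{-2}\gamma_{m,IJ}t^It^J\big)+\delta_{m,0}\kappa ,\qquad m\ge-1,
\]
where $\kappa=\frac14\tr(\frac14-\mu^2)$. The constants $\alpha_m$ are those of~\cite{DZ01}, and vanish if $I$ or $J$ is of the form $(0,k)$. In our notation, $\alpha_m$ and $\beta_m$ are matrix entries of $D^{m+1}z^{-1}$:
\begin{gather*}
\sum_J\beta^J_{m,I}X_{J,+}=[D^{m+1}z^{-1}X_I]_+,\\
\sum_J2\alpha_m^{(a,k),J}X_{J,+}=[D^{m+1}z^{-1}S\phi^a(-z)^{-k-1}]_+ .
\end{gather*}
The constants $\gamma_m$ will cancel. The Virasoro symmetries of the tau cover are
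\begin{align*}
\pd_{s_m}f&=\sum\big(\alpha_m^{IJ}f_If_J+\beta^J_{m,I}t^If_J+\gamma_{m,IJ}t^It^J\big),\\
\pd_{s_m}\tau&=E^{m+1}+\sum\big(2\alpha_m^{IJ}f_I+\beta^J_{m,I}t^I\big)\pd_J\tau .
\end{align*}
One looks for $F=\sum_{g\ge1}\hbar^{2g}F_g$, with each $F_g$ a function of finitely many jets, such that $\mathcal T=e^{(f+F)/\hbar^2}$ satisfies $\pd_{s_m}\mathcal T=L_m\mathcal T$ for all $m$.

To make this explicit, consider the derivation $\pd_{s_m}-\sum(2\alpha_m^{IJ}f_I+\beta^J_{m,I}t^I)\pd_J$. It sends $\tau$ to $E^{m+1}$. Its commutator with $\pd_x$ is
\[
\sum\big(2\alpha_m^{IJ}\theta_{\bx,X_I}+\beta^J_{m,(0,0)}\big)\pd_J=\pd_{[D^{m+1}z^{-1}(\nu+\bx)]_+}=\pd_{[D^{m+1}z^{-1}\vac]_+},
\]
because $\nu=\sum_{k\ge0}\theta_{\bx,X_{a,k}}S\phi^a(-z)^{-k-1}$. These two properties determine its action on the jets, so it equals $\Delta_m$ by~\eqref{eq:Delta}. With $\Theta_{X,X'}=\theta_{X,X'}+\pd_X\pd_{X'}F$, the condition on $\mathcal T$ therefore reads
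\begin{equation}\label{eq:loop}
\Delta_mF=\hbar^2\delta_{m,0}\kappa+\sum_{I,J}\alpha_m^{IJ}\big(\hbar^2\Theta_{IJ}+\pd_IF\,\pd_JF\big),\qquad m\ge-1 .
\end{equation}
We call this system the \emph{loop equation}. In~\cite{LQZ22,LQWZ24} it is packaged as a generating series in $m$.

We will use two identities from the comparison of descendent and ancestor operators in~\cite[\S3.3]{GZ25}. They involve only the $S$-matrix:
\begin{align}
\sum\alpha_m^{IJ}X_{I,+}\otimes X_{J,+}&=Q_m:=\frac12\sum_{k=1}^m(-1)^k\phi_az^{k-1}\otimes[D^{m+1}\phi^az^{-k-1}]_+,\label{eq:Q}\\
\delta_{m,0}\kappa+\sum\alpha_m^{IJ}\theta_{IJ}&=\kappa_m:=-\frac14\sum_{i+j=m}\tr\big(\E^i(\mu+\tfrac12)\E^j(\mu-\tfrac12)\big).\label{eq:kappa}
\end{align}

\section{Ancestor potentials and the loop equation}\label{sec:ancestor}
In this section we collect the properties of Givental's formula that we need, and prove Theorem~\ref{thm:A}. We then show that re-expansions of the ancestor potential are tau functions.

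\subsection{Givental's formula}
Let $\bar e_1,\dots,\bar e_N$ be an orthonormal frame proportional to the idempotents. Let $R=\mathrm{Id}+R_1z+\cdots$ be the solution of $[R_{k+1},\E]=(k+\mu)R_k$. It is symplectic, and
\begin{equation}\label{eq:R}
DR=R\,(\E+\tfrac32z+z^2\pd_z),\qquad \nabla_\xi\big(R\bar e_i\,e^{u_i/z}\big)=0 .
\end{equation}
This is the usual formal diagonalization of the flat connection, in which the unit plays no role. For $\bq=\sum_i\bq^i\bar e_i\in H[[z]]$, define~\cite{Giv01}
\[
\cA^\tau(\bq)=\widehat R\prod_{i=1}^N\mathcal D^{\rm KW}(\bq^i)=\exp\sum_{g\ge0}\hbar^{2g-2}\bar\cF_g(\tau,\bq),
\]
where $\mathcal D^{\rm KW}$ is the Witten--Kontsevich tau function in the dilaton-shifted variable.

By the dilaton equation and the graph expansion of $\widehat R$, each $\bar\cF_g$ is a power series in $q_0$ with coefficients in $\cO(U)[(q_1^i)^{\pm1},q_2,q_3,\dots]$, homogeneous of degree $2-2g$ in $\bq$. In genus one there is an additional term $-\frac1{24}\sum_i\log(-q_1^i)$. Moreover $\bar\cF_0=O(q_0^3)$ for dimension reasons.

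Up to constant factors, two expansions of $\cA^p$ at a point $p\in U$ are potentials of CohFTs:
\begin{itemize}
\item $\cA^p(\mathbf s-z\vac)$ is the ancestor potential of the CohFT with vacuum given by the Givental--Teleman formula~\cite[\S1.6, \S3.1]{GZ25};
\item $\cA^p(\mathbf t-z\phi)$, with $\phi=\one(p)\in H$, is the potential of a semisimple CohFT with flat unit $\phi$~\cite[Proposition 2.12]{PPZ15}.
\end{itemize}
Below, $d$ and $d^2$ applied to $\bar\cF_g$ denote the first and second differentials in $\bq$.

\begin{proposition}\label{prop:A}
After multiplying $\cA^\tau$ by a suitable function of $\tau$, we have
\begin{equation}\label{eq:tau-dep}
\pd_\xi\bar\cF_g+d\bar\cF_g\big([z^{-1}\xi*\bq]_+\big)=-\tfrac12\delta_{g,0}\,\eta(\xi*q_0,q_0).
\end{equation}
Moreover, for $m\ge-1$ the function $\cA^\tau$ is annihilated by the ancestor Virasoro operator
\begin{equation}\label{eq:anc}
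\tfrac1{2\hbar^2}\eta(\E^{m+1}q_0,q_0)+\kappa_m+[D^{m+1}z^{-1}\bq]_+\cdot\pd_\bq+\hbar^2Q_m\cdot\pd_\bq^2 .
\end{equation}
\end{proposition}
\begin{proof}
The first statement is Givental's argument~\cite[Theorem 7.1]{Giv01}. Let $\mathbf R$ be the matrix with columns $R\bar e_i$, and let $\mathbf u=\mathrm{diag}(u_i)$. By~\eqref{eq:R},
\[
(\pd_\xi\mathbf R)\mathbf R^{-1}=z^{-1}\xi*{}-\mathbf R\,(z^{-1}\pd_\xi\mathbf u)\,\mathbf R^{-1}.
\]
The quantization of $z^{-1}\pd_\xi\mathbf u$ annihilates $\prod_i\mathcal D^{\rm KW}$ by the string equation. Quantization respects conjugation up to a scalar, so
\[
\big(\pd_\xi-\widehat{z^{-1}\xi*}\big)\cA^\tau=\varkappa(\xi)\cA^\tau
\]
for a one-form $\varkappa$ on $U$. The operators on the left commute with one another. Hence $\varkappa$ is closed, and we absorb its primitive into $\bar\cF_1$. This gives~\eqref{eq:tau-dep}.

The second statement is the semisimple case of the ancestor Virasoro constraints of Guo--Zhang~\cite[Theorem 1(3)]{GZ25}. Their proof in~\cite[\S3.1]{GZ25} conjugates~\eqref{eq:anc} by $\widehat R$ into a sum of Witten--Kontsevich constraints. It uses only the symplectic condition and the recursion for $R$, and it is an identity in $\bq$.
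\end{proof}

\subsection{Solution of the loop equation}
\begin{theorem}\label{thm:loop}
The functions $F_g=\bar\cF_g(\tau,Y)$, $g\ge1$, solve~\eqref{eq:loop}. Any other solution differs from them by constants.
\end{theorem}
\begin{proof}
Put $\bar F=\sum_{g\ge1}\hbar^{2g}\bar\cF_g$. By~\eqref{eq:tau-dep}, $\bar F$ is annihilated by the vector fields $\pd_\xi+[z^{-1}\xi*\bq]_+\cdot\pd_\bq$. For any function $\Psi(\tau,\bq)$ with this property, the chain rule gives
\[
\pd_V\big(\Psi(\tau,Y)\big)=d\Psi(\nabla_{\pd_V}Y)=d\Psi(V)\big|_{\bq=Y}.
\]
For $X\in\cX$, the vector field $X_+\cdot\pd_\bq$ commutes with those above, by~\eqref{eq:flat}. So $\Psi=d\bar F(X_+)$ has the same property. At $\bq=Y$ we obtain
\[
\Delta_mF=-d\bar F(V_m),\qquad \pd_XF=d\bar F(X_+),\qquad \pd_X\pd_{X'}F=d^2\bar F(X_+,X'_+).
\]

Now apply~\eqref{eq:anc} to $\cA^\tau$, divide by $\cA^\tau$, and set $\bq=Y$. Since $Y_0=0$, the first term of~\eqref{eq:anc} vanishes, and so do $d\bar\cF_0$ and $d^2\bar\cF_0$. What remains is
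\[
d\bar F(V_m)+\hbar^2\kappa_m+\big(\hbar^2d^2\bar F+d\bar F\otimes d\bar F\big)(Q_m)=0 .
\]
By~\eqref{eq:Q} and~\eqref{eq:kappa}, this is~\eqref{eq:loop}.

Uniqueness is due to~\cite{LQWZ24}; here is a short argument. Equation~\eqref{eq:loop} expresses $\Delta_mF_g$ through lower genera. So it suffices to show that a function of finitely many jets annihilated by all $\Delta_m$ is constant. By~\eqref{eq:R}, the operator $D$ on $H[[z]]/z^n$ has exactly one Jordan block for each eigenvalue $u_i$. The constant term of $z^{-1}Y$ has all its idempotent components nonzero, so $z^{-1}Y$ is a cyclic vector. Hence the $V_m$ span $H[[z]]/z^n$ for every $n$, and Lemma~\ref{lem:Y}(1) applies.
\end{proof}

Each $Y_k$ has degree $-1$. Therefore $F_g\in\cR$ has degree $2g-2$ for $g\geq2$, and
\begin{equation}\label{eq:F1}
F_1=\tfrac1{24}\sum_i\log u_{i,x}+(\text{a function of }\tau).
\end{equation}
For example, the potential $\tau^4/12$ has $R=1$, $u=\tau^2$ and $Y_1=-1/(4\tau^2\tau_x)$. Up to a constant, $F_1=\frac1{24}\log\tau_x+\frac1{12}\log\tau$.

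\subsection{Tau functions}
\begin{lemma}\label{lem:tau}
Let $p\in U$, and let $X^\circ$ be a flat series such that $X^\circ_0(p)=0$ and $X^\circ_1(p)$ is invertible. For any family $(X_I)$ of flat series, put
\[
\bq(\tau,t)=\Big(X^\circ+\sum t^IX_I\Big)_+,\qquad \cF(t)=\hbar^2\log\cA^p(\bq(p,t)).
\]
Let $\tau(t)$ be the formal solution of $q_0(\tau,t)=0$ with $\tau(0)=p$. Then the formal map to the jet space given by $\tau=\tau(t)$, $Y=\bq(\tau(t),t)$ takes $\pd/\pd t^I$ to $\pd_{X_I}$. Along this map,
\[
\frac{\pd^2\cF}{\pd t^I\pd t^J}=\Theta_{X_I,X_J}-\theta_{X_I,X_J}(p).
\]
\end{lemma}
\begin{proof}
We have $\pd_\xi\bq=[z^{-1}\xi*\bq]_+$. In particular $\pd_\xi q_0=\xi*q_1$, so $\tau(t)$ exists. Along the map, $\nabla_{\pd/\pd t^I}Y=X_{I,+}$, and the first claim follows from Lemma~\ref{lem:Y}.

By~\eqref{eq:tau-dep}, the function $\bar\cF_g(\tau,\bq(\tau,t))$ is independent of $\tau$ for $g\ge1$. So is
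\[
\theta_{X_I,X_J}(\tau)+d^2\bar\cF_0(\tau,\bq(\tau,t))(X_{I,+},X_{J,+}).
\]
Compare the values at $\tau=p$ and at $\tau=\tau(t)$. At the second point $d^2\bar\cF_0$ vanishes.
\end{proof}

\section{Results on polynomiality}\label{sec:poly}
This section proves the three parts of Theorem~\ref{thm:B} in turn. We prove them for all flat series, not only for the $X_I$.

Let $\hR=\cR[[\hbar^2]]$. By~\eqref{eq:w}, $w=\Theta_{\bx,a}\phi^a=\tau+O(\hbar^2)$. Substituting $\pd_x^jw$ for $\tau^{(j)}$ and expanding in $\hbar$ defines an automorphism of $\hR$. The image $\hP$ of $\cP[[\hbar^2]]$ is the ring of differential polynomials in $w$.

All differential operators below have finite order modulo each power of $\hbar$. The deformed Poisson operators are
\[
K_i=\sJ P_i\sJ^\dagger,\qquad \sJ=\sum_j\frac{\pd w}{\pd\tau^{(j)}}\pd_x^j .
\]
Their coefficients lie in $\hR$, and we must show that they lie in $\hP$.

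\subsection{Two-point functions}
We use the following theorem, which does not assume homogeneity.

\begin{theorem}[Buryak--Posthuma--Shadrin~\cite{BPS12a,BPS12b}]\label{thm:BPS}
Let $\cF(\mathbf t)=\sum_g\hbar^{2g}\cF_g$ be the potential of a semisimple CohFT with flat unit $\phi$. Let $\pd_y$ be the derivative in $t_0$ along $\phi$, and put $\tilde w=\phi^a\,\pd_y\pd\cF/\pd t_0^a$ and $\tilde\tau=\tilde w|_{\hbar=0}$. Then all second derivatives of $\cF$ are differential polynomials in $\tilde w$ with respect to $\pd_y$. The change of variables $\tilde\tau\mapsto\tilde w$ transforms the Poisson operator $\pd_y$ into an operator whose coefficients are such differential polynomials.
\end{theorem}

In this statement the dependence on $\tilde w$ itself is by formal power series.

\begin{theorem}\label{thm:flows}
For all $X,X'\in\cX$ we have $\Theta_{X,X'}\in\hP$. The ring $\hP$ is stable under every $\pd_X$.
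\end{theorem}
\begin{proof}
Fix $p\in U$ and choose the $S$-matrix with $S(p)=\mathrm{Id}$. Put
\[
\phi=\one(p),\qquad B=S\phi,\qquad \pd_y=\pd_B,\qquad \tilde\tau=B_{-1}.
\]
The differential of $\tilde\tau$ is $\phi*$. After shrinking $U$, the vector $\phi$ is invertible on $U$ and $\tilde\tau$ is a coordinate. The $j$-th $y$-derivative of $\tau$ is $\phi^j*\tau^{(j)}$ plus a polynomial in lower jets. So $\tilde\tau$ and its $y$-derivatives freely generate $\cP$. Let
\[
\tilde w=\Theta_{B,a}\phi^a=\tilde\tau+O(\hbar^2),
\]
and let $\widetilde\cP\subset\hR$ be the ring of differential polynomials in $\tilde w$ with respect to $\pd_y$.

\emph{Step 1: $\Theta_{X,X'}\in\widetilde\cP$ when $X,X'$ are among the $X_{a,k}$.} Apply Lemma~\ref{lem:tau} with $X^\circ=-zB$ and the family $(X_{a,k})$. Then $\cF(\mathbf t)=\hbar^2\log\cA^p(\mathbf t-z\phi)$ is the potential of a semisimple CohFT with flat unit $\phi$. The symbols $\pd_y,\tilde\tau,\tilde w$ have the same meaning as in Theorem~\ref{thm:BPS}.

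By $(\star)$ and Lemma~\ref{lem:Y}, the formal map in Lemma~\ref{lem:tau} is a submersion onto each finite jet space. Hence, after writing $\Theta_{X,X'}$ in the $y$-jets of $\tilde w$, the Taylor expansion of each $\hbar$-coefficient at one point is polynomial in the higher jets. This coefficient lies in $\cR$, so it has no poles.

\emph{Step 2: $\Theta_{X,X'}\in\widetilde\cP$ for all $X,X'$.} Define $\bar w=\tau+O(\hbar^2)$ by $\tilde\tau(\bar w)=\tilde w$, and write $\Theta_{X,X'}$ in the $y$-jets of $\tilde w$. The term of order $\hbar^0$ is $\theta_{X,X'}(\bar w)$. By Taylor's formula and~\eqref{eq:flat}, the coefficient of $\hbar^{2g}$, $g\geq1$, is a finite sum
\[
\sum_{k,l\geq0}C_{kl}\big(X_k(\bar w),X'_l(\bar w)\big).
\]
Here the $C_{kl}$ are bilinear forms, rational in the jets and independent of $X$ and $X'$. By Step 1 and $(\star)$, each $C_{kl}$ is polynomial.

\emph{Step 3: $\widetilde\cP=\hP$.} Since $\pd_X\tilde w=\pd_y\Theta_{X,a}\phi^a$, the ring $\widetilde\cP$ is stable under every $\pd_X$, and in particular under $\pd_x$. It contains $w$ by Step 2, and hence all $\pd_x^jw$. These elements reduce modulo $\hbar^2$ to free generators of $\cP$. By successive approximation in $\hbar$, they freely generate $\widetilde\cP$.
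\end{proof}

The argument of Step 3 also shows that the $\pd_y^jw$, $j\geq0$, freely generate $\hP$. We keep the notation $B,\pd_y,\tilde\tau,\tilde w$ in the next subsection.

\subsection{The first bracket}
Let $\Lambda$ be the module of one-forms on $\hP$, that is, of $\hbar$-adically convergent sums $\sum_j\eta(c_j,d\pd_x^jw)$ with $c_j\in\hP\otimes H$. Derivations of $\hP$ act on $\Lambda$ by Lie derivative. By integration by parts, every one-form can be written uniquely as $\eta(G,dw)+\pd_x\sigma$ with $G\in\hP\otimes H$ and $\sigma\in\Lambda$. For $X\in\cX$, define $G_X$ and $\sigma_X$ by
\begin{equation}\label{eq:G}
d\Theta_{\bx,X}=\eta(G_X,dw)+\pd_x\sigma_X .
\end{equation}
Thus $G_X$ is the variational gradient of $\Theta_{\bx,X}$. This density differs from $\theta_{\bx,X}$ by a total $x$-derivative, so $\sJ^\dagger G_X=X_0$. Then~\eqref{eq:rec0} gives
\begin{equation}\label{eq:rec}
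K_1G_X=\pd_{z^{-1}X}w,\qquad K_2G_X=\pd_{Dz^{-1}X}w .
\end{equation}

\begin{definition}
A family of functions, vectors or one-forms depending on $X\in\cX$ is \emph{local} if it has the form $\sL G_X$. Here $\sL$ is a differential operator in $\pd_x$, with coefficients in $\hP$, that does not depend on $X$.
\end{definition}

\begin{lemma}\label{lem:unique}
Let $K$ be a differential operator with coefficients in $\hR$. If the family $KG_X$ is local, then $K$ has coefficients in $\hP$.
\end{lemma}
\begin{proof}
It suffices to show that an operator annihilating all $G_X$ is zero. Its lowest term in $\hbar$, say $\sum_{j\le n}c_j\pd_x^j$, annihilates $X_0$ for all $X$. By~\eqref{eq:flat}, $\pd_x^jX_0$ equals $\tau_x^j*X_j$ plus terms linear in $X_0,\dots,X_{j-1}$. By $(\star)$ we get $c_n\circ(\tau_x*)^n=0$, and so $c_n=0$.
\end{proof}

\begin{lemma}\label{lem:local}
Fix $X'\in\cX$. The families $\pd_{X'}G_X$ and
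\[
\rho_{X',X}:=d\Theta_{X',X}-\pd_{X'}\sigma_X
\]
are local. In particular, $\pd_{X'}$ preserves local families.
\end{lemma}
\begin{proof}
Apply $\pd_{X'}$ to~\eqref{eq:G} and use $\pd_{X'}\Theta_{\bx,X}=\pd_x\Theta_{X',X}$. This gives
\[
\pd_x\rho_{X',X}=\eta(\pd_{X'}G_X,dw)+\eta(G_X,d\pd_{X'}w).
\]
By Theorem~\ref{thm:flows}, $\pd_{X'}w$ is polynomial. Integration by parts therefore writes the last term as $\eta(G',dw)+\pd_x\rho'$, with $G'$ and $\rho'$ local. By uniqueness of the decomposition, $\pd_{X'}G_X=-G'$ and $\rho_{X',X}=\rho'$.
\end{proof}

\begin{theorem}\label{thm:first}
The operator $K_1$ has coefficients in $\hP$.
\end{theorem}
\begin{proof}
We first repeat the construction of~\eqref{eq:rec} with $y$ as the spatial variable. Let $\widetilde\sJ$ be the linearization of $w$ as a function of the $y$-jets of $\tilde\tau$, and put
\[
\widetilde K=\widetilde\sJ\circ\pd_y\circ\widetilde\sJ^\dagger ,
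\]
with the adjoint taken with respect to $\pd_y$. The change of variables factors as $\tilde\tau\mapsto\tilde w\mapsto w$, and the second map is polynomial. So $\widetilde K$ has coefficients in $\hP$, by Theorem~\ref{thm:BPS} and the argument of Step 1 above.

Let $\widetilde G_X$ be the variational gradient of $\Theta_{B,X}$ with respect to the $y$-jets of $w$. This density differs from $\theta_{B,X}$ by a total $y$-derivative, and $d\theta_{B,X}=\eta(X_0,d\tilde\tau)$. Hence $\widetilde\sJ^\dagger\widetilde G_X=X_0$. Since $\pd_yX_0=\phi*\tau_x*X_1=\pd_{z^{-1}X}\tilde\tau$, we find
\[
\widetilde K\widetilde G_X=\pd_{z^{-1}X}w=K_1G_X .
\]

Now $d\Theta_{B,X}=\rho_{B,X}+\pd_y\sigma_X$. So $\widetilde G_X$ is obtained by expanding $\rho_{B,X}$ in the basis $d\pd_y^jw$ and integrating by parts in $y$. By Lemma~\ref{lem:local}, $\widetilde G_X$ is local, and then so is $\widetilde K\widetilde G_X$. Lemma~\ref{lem:unique} finishes the proof.
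\end{proof}

\subsection{The second bracket}
We now use the case $m=1$ of the loop equation. Put $\phi_{\bar a}=(\frac14-\mu^2)\phi^a$, and define $\pd_{\bar a}$, $\theta_{X,\bar a}$ and $\Theta_{X,\bar a}$ by linearity. Then $Q_1=\frac12\phi_a\otimes\phi_{\bar a}$, a symmetric tensor, and~\eqref{eq:loop} becomes
\begin{equation}\label{eq:L1}
\Delta_1F=\tfrac{\hbar^2}2\Theta_{a,\bar a}+\tfrac12\pd_aF\,\pd_{\bar a}F+\mathrm{const}.
\end{equation}
For $X\in\cX$, put $X^\sharp=D^2z^{-1}X\in\cX$. The negative part of $X$ contributes $(\mu^2-\frac14)X_{-1}$ to $X^\sharp_+$. So~\eqref{eq:Delta} gives
\begin{equation}\label{eq:comm0}
[\Delta_1,\pd_X]=\pd_{X^\sharp}+\theta_{X,a}\pd_{\bar a}.
\end{equation}
The derivation $\Delta_1$ need not preserve $\hP$, but a correction of it does.

\begin{lemma}\label{lem:Z}
The derivation $Z=\Delta_1-(\pd_aF)\pd_{\bar a}$ of $\hR$ satisfies
\begin{align}
[Z,\pd_X]&=\pd_{X^\sharp}+\Theta_{X,a}\pd_{\bar a},\label{eq:Z1}\\
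Z\Theta_{X,X'}&=\Theta_{X^\sharp,X'}+\Theta_{X,X'^\sharp}+\Theta_{X,a}\Theta_{X',\bar a}+\tfrac{\hbar^2}2\pd_X\pd_{X'}\Theta_{a,\bar a}+\mathrm{const}.\label{eq:Z2}
\end{align}
It preserves $\hP$.
\end{lemma}
\begin{proof}
Equation~\eqref{eq:Z1} follows at once from~\eqref{eq:comm0}. Applying $\pd_X$ to~\eqref{eq:L1} and using~\eqref{eq:comm0}, we get
\[
Z\pd_XF=\pd_{X^\sharp}F+\theta_{X,a}\pd_{\bar a}F+\tfrac{\hbar^2}2\pd_X\Theta_{a,\bar a}.
\]
Apply $\pd_{X'}$ and use~\eqref{eq:Z1}:
\begin{align*}
Z\pd_X\pd_{X'}F={}&\pd_{X^\sharp}\pd_{X'}F+\pd_X\pd_{X'^\sharp}F+\theta_{X,a}\pd_{\bar a}\pd_{X'}F+\Theta_{X',a}\pd_{\bar a}\pd_XF\\
&+(\pd_{X'}\theta_{X,a})\pd_{\bar a}F+\tfrac{\hbar^2}2\pd_X\pd_{X'}\Theta_{a,\bar a}.
\end{align*}
On the other hand, Lemma~\ref{lem:genus0} gives
\[
Z\theta_{X,X'}=\theta_{X^\sharp,X'}+\theta_{X,X'^\sharp}+\theta_{X,a}\theta_{X',\bar a}-(\pd_aF)\pd_{\bar a}\theta_{X,X'}+\mathrm{const}.
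\]
In the sum of these two formulas, the terms with a first derivative of $F$ cancel, because $\pd_{X'}\theta_{X,a}=\pd_a\theta_{X,X'}$. The rest is~\eqref{eq:Z2}.

By~\eqref{eq:Z2} and Theorem~\ref{thm:flows}, $Zw$ is polynomial. Writing $w_a=\eta(w,\phi_a)$, we have
\begin{equation}\label{eq:Zx}
[Z,\pd_x]=\pd_{\bx^\sharp}+w_a\pd_{\bar a},
\end{equation}
and this derivation preserves $\hP$. By induction, $Z\pd_x^jw$ is polynomial for all $j$.
\end{proof}

\begin{lemma}\label{lem:ZG}
There are functions $\chi^a_X\in\hP$ such that the families $\pd_x\chi^a_X$ and
\[
ZG_X-G_{X^\sharp}-\chi_X^a\phi_a
\]
are local.
\end{lemma}
\begin{proof}
Write $\equiv$ for equality modulo $\pd_x\Lambda$, and $\iota_{\bar a}$ for contraction with $\pd_{\bar a}$. We compute $d(Z\Theta_{\bx,X})$ in two ways. The Lie derivative of~\eqref{eq:G} along $Z$, together with~\eqref{eq:Zx}, gives
\[
d(Z\Theta_{\bx,X})\equiv\eta(ZG_X,dw)+\eta(G_X,dZw)+\pd_{\bx^\sharp}\sigma_X+w_a\pd_{\bar a}\sigma_X+(\iota_{\bar a}\sigma_X)\,dw_a .
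\]
Equation~\eqref{eq:Z2} gives
\[
d(Z\Theta_{\bx,X})\equiv d\Theta_{\bx^\sharp,X}+\eta(G_{X^\sharp},dw)+w_a\,d\Theta_{X,\bar a}+\Theta_{X,\bar a}\,dw_a .
\]
Put $\chi^a_X=\Theta_{X,\bar a}-\iota_{\bar a}\sigma_X$. Comparing the two expressions, we obtain
\[
\eta\big(ZG_X-G_{X^\sharp}-\chi^a_X\phi_a,\,dw\big)\equiv\rho_{\bx^\sharp,X}+w_a\rho_{\bar a,X}-\eta(G_X,dZw).
\]
The right-hand side is local by Lemmas~\ref{lem:local} and~\ref{lem:Z}. Integration by parts shows that $ZG_X-G_{X^\sharp}-\chi_X^a\phi_a$ is local. Finally, contracting~\eqref{eq:G} with $\pd_{\bar a}$ gives $\pd_x\chi_X^a=\eta(G_X,\pd_{\bar a}w)$, which is local.
\end{proof}

The functions $\chi^a_X$ need not be local. The next lemma shows that this does no harm.

\begin{lemma}\label{lem:N}
There is an operator $\sN$ with coefficients in $\hP$ such that
\[
K_1=\pd_x\circ\sN=\sN^\dagger\circ\pd_x,\qquad \sN G_X=\Theta_{z^{-1}X,a}\phi^a .
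\]
\end{lemma}
\begin{proof}
Let $\sJ'$ be the linearization of $(\pd_aF)\phi^a$ with respect to the jets of $\tau$. Then $\sJ=\mathrm{Id}+\pd_x\sJ'$. Hence $K_1=\pd_x\circ\sN$ with $\sN=(\mathrm{Id}+\sJ'\pd_x)\sJ^\dagger$. Since $K_1$ is skew-adjoint, $K_1=\sN^\dagger\circ\pd_x$. So the coefficients of $\sN^\dagger$ are coefficients of $K_1$, and they lie in $\hP$ by Theorem~\ref{thm:first}. Lastly, by~\eqref{eq:rec0},
\[
\sN G_X=X_0+\sJ'(\pd_{z^{-1}X}\tau)=X_0+(\pd_{z^{-1}X}\pd_aF)\phi^a=\Theta_{z^{-1}X,a}\phi^a.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:second}
The operator $K_2$ has coefficients in $\hP$.
\end{theorem}
\begin{proof}
We apply $Z$ to the identity $K_1G_X=\pd_{z^{-1}X}w$. Write $\sim$ for equality up to a local family.

The left-hand side becomes $[Z,K_1]G_X+K_1ZG_X$. By~\eqref{eq:Zx} and Lemma~\ref{lem:Z}, the commutator $[Z,K_1]$ is built from $\pd_x$, $\pd_{\bx^\sharp}$, $\pd_{\bar a}$ and multiplication by elements of $\hP$. So $[Z,K_1]G_X\sim0$ by Lemma~\ref{lem:local}. By Lemmas~\ref{lem:ZG} and~\ref{lem:N},
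\[
K_1ZG_X\sim K_1G_{X^\sharp}+\sN^\dagger\big(\pd_x\chi^a_X\,\phi_a\big)\sim\pd_{z^{-1}X^\sharp}w .
\]

By~\eqref{eq:Z1}, the right-hand side becomes
\[
\pd_{z^{-1}X}(Zw)+\pd_{(z^{-1}X)^\sharp}w+\Theta_{z^{-1}X,a}\,\pd_{\bar a}w .
\]
The first term is the linearization of the differential polynomial $Zw$ applied to $K_1G_X$, so it is local. The third term is local by Lemma~\ref{lem:N}.

We conclude that $\pd_{z^{-1}X^\sharp}w\sim\pd_{(z^{-1}X)^\sharp}w$. Since $[z^{-1},D]=1$,
\[
z^{-1}X^\sharp-(z^{-1}X)^\sharp=[z^{-1},D^2]z^{-1}X=2Dz^{-1}X .
\]
By~\eqref{eq:rec}, the family $K_2G_X$ is therefore local, and Lemma~\ref{lem:unique} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:B}. Since $F_g$ has degree $2g-2$, the coefficient of $\hbar^{2g}$ has degree $2g$ in $\Theta_{X,X'}$ and degree $2g+1$ in $K_1$ and $K_2$, where $\deg\pd_x=1$.

\section{Application I: Central invariants}\label{sec:central}
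By Theorem~\ref{thm:B}, the pair $(K_1,K_2)$ is a polynomial deformation of $(P_1,P_2)$. Dubrovin--Liu--Zhang~\cite{DLZ06} proved that such a deformation is determined, up to a Miura transformation, by $N$ functions called central invariants.

Write the operators in the coordinates $u_i(w)$, and put $f_i=\eta(\pd_{u_i},\pd_{u_i})^{-1}$. Let $\varpi_i(\lambda)$ be the coefficient of $\hbar^2\pd_x^3$ in the $(i,i)$ entry of $K_2-\lambda K_1$. As there are no odd powers of $\hbar$, the central invariants are $c_i=\varpi_i(u_i)/(3f_i^2)$.

\begin{proposition}\label{prop:central}
We have $c_1=\dots=c_N=1/24$. Hence a deformation of $(P_1,P_2)$ is Miura equivalent to the topological one if and only if all its central invariants equal $1/24$.
\end{proposition}
\begin{proof}
By~\eqref{eq:w} and~\eqref{eq:F1}, $u_i(w)=u_i+\hbar^2\zeta_i+O(\hbar^4)$, where $\zeta_i$ equals $f_iu_{i,xxx}/(24u_{i,x})$ plus a function of the $2$-jet. Let $\mathsf T$ be the linearization of $(\zeta_i)$. Its off-diagonal entries have order at most $2$, and
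\[
\mathsf T_{ii}=k_3\pd_x^3+k_2\pd_x^2+\cdots,\qquad k_3=\frac{f_i}{24u_{i,x}} .
\]
The off-diagonal entries of $P=P_2-\lambda P_1$ have order $0$, and $P_{ii}=h\pd_x+\frac12h_x$ with $h=(u_i-\lambda)f_i$.

Up to an operator of order at most $1$, the coefficient of $\hbar^2$ in $K_2-\lambda K_1$ is $\mathsf TP-(\mathsf TP)^\dagger$. The $(i,i)$ entry of $\mathsf TP$ is
\[
k_3h\,\pd_x^4+\big(\tfrac72k_3h_x+k_2h\big)\pd_x^3+\cdots .
\]
Therefore $\varpi_i(\lambda)=3k_3h_x+(2k_2-4k_{3,x})h$. At $\lambda=u_i$ we have $h=0$ and $h_x=f_iu_{i,x}$, so $\varpi_i(u_i)=f_i^2/8$.
\end{proof}

\section{Application II: Descendent potentials of CohFTs with vacuum}\label{sec:descendent}
Given an $S$-matrix and a $\nu$-vector, Guo--Zhang~\cite[\S2.2]{GZ25} define the total descendent potential $\mathcal D(\mathbf t;\hbar)$ of a CohFT with vacuum. It depends only on the times $t^{a,k}$. When the unit is not flat, the spatial variable $x=t^{0,0}$ is not among them, so the potential has to be extended.

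By a \emph{tau function} of the topological deformation we mean a series $\mathcal T$ such that $\hbar^2\pd_I\pd_J\log\mathcal T$ equals $\Theta_{IJ}$ evaluated on a solution, up to the constants of integration in $\theta_{IJ}$.

\begin{proposition}\label{prop:descendent}
Consider a calibrated homogeneous CohFT with vacuum. Assume that its generalized Frobenius manifold converges near $\tau=0$, and that $\E$ has distinct eigenvalues there. Then $\mathcal D(\mathbf t;\hbar)$ is the restriction to $t^{0,k}=0$, $k\in\mathbb Z$, of a tau function of the topological deformation, which is a polynomial bihamiltonian hierarchy.
\end{proposition}
\begin{proof}
By Teleman's theorem, in the form given in~\cite[\S1.6]{GZ25}, the ancestor potential at $\tau=0$ is a constant multiple of $\cA^0(\mathbf s-z\vac)$. By definition, $\mathcal D$ is obtained from it by setting $\mathbf s=[S\mathbf t]_+$ and multiplying by the exponential of a polynomial of degree at most two in $\mathbf t$.

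Apply Lemma~\ref{lem:tau} with $p=0$, $X^\circ=-z\bx$ and the full family $(X_I)$. Since $(z\bx)_+=\tau+z\vac$, we have $\bq(0,t)=[S\mathbf t]_+-z\vac$ when all $t^{0,k}$ vanish. So $e^{\cF/\hbar^2}$, multiplied by the same exponential, is a tau function that restricts to $\mathcal D$. The last assertion is Theorem~\ref{thm:B}.
\end{proof}

For example, this applies to the extended dessins d'enfants CohFT of~\cite[\S5]{GZ25} whenever $\epsilon_1\epsilon_2(\epsilon_1-\epsilon_2)\neq0$. Its descendent potential is thus governed by a two-component bihamiltonian hierarchy with central invariants $1/24$.

\appendix
\section{A genus-$0$ identity}\label{app}
\begin{lemma}\label{lem:genus0}
For $X,X'\in\cX$,
\[
\Delta_1\theta_{X,X'}=\theta_{X^\sharp,X'}+\theta_{X,X'^\sharp}+\theta_{X,a}\theta_{X',\bar a}+\mathrm{const}.
\]
\end{lemma}
\begin{proof}
We compare the derivatives along $\xi$. Put $C=\xi*$ and $W=\E\mu+\mu\E$. Then $C$ is self-adjoint and commutes with $\E$, and $W$ is skew-adjoint.

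Since $\Delta_1\tau=E^2$, the left-hand side is $\eta(X'_0,\E^2X_0)$. By~\eqref{eq:dE}, $\pd_\xi\E^2=2C\E+[C,W]$. So the derivative of the left-hand side is
\begin{equation}\label{eq:app}
\eta(X'_1,C\E^2X_0)+\eta(X'_0,C\E^2X_1)+\eta\big(X'_0,(2C\E+[C,W])X_0\big).
\end{equation}

From the definition of $D$,
\[
X^\sharp_0=\E^2X_1+(\E+W)X_0-(\tfrac14-\mu^2)X_{-1}.
\]
The derivative of $\theta_{X^\sharp,X'}+\theta_{X,X'^\sharp}$ is $\eta(X'_0,CX^\sharp_0)+\eta(X_0,CX'^\sharp_0)$. The terms containing $X_{-1}$ or $X'_{-1}$ cancel against the derivative of
\[
\theta_{X,a}\theta_{X',\bar a}=\eta\big(X_{-1},(\tfrac14-\mu^2)X'_{-1}\big).
\]
The remaining terms add up to~\eqref{eq:app}, because $\eta(X_0,CWX'_0)=-\eta(X'_0,WCX_0)$.
\end{proof}

\end{document}
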